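\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem*{result}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}
\newtheorem{alg}{Algorithm}
\newenvironment{Algorithm}{\begin{mdframed}\begin{alg}}{\end{alg}\end{mdframed}}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LS}{\textnormal{\texttt{L0-Sampler}}}
\newcommand{\CT}{\textnormal{\texttt{Cover-Tester}}}
\newcommand{\SF}{\textnormal{\texttt{Star-Finder}}}
\newcommand{\leak}{\mathrm{leak}}
\newcommand{\Win}{\mathcal{W}}
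\newcommand{\View}{\mathcal{V}}

\title{Asymptotically Optimal Matching in Dynamic Streams\\ for Every Approximation Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the space needed to find an $\alpha$-approximate maximum matching in one pass over a dynamic stream. For $n$-vertex simple graphs, \textbf{every} $1\le\alpha\le n$, and every failure probability $1/\poly(n)\le\delta\le1/10$, it is
\[
\Theta\Big(\frac{n^2}{\alpha^3}+\Big(\frac n\alpha+\log\frac1\delta\Big)\log^2 n\Big)\quad\text{bits.}
\]

The bound $\Theta(n^2/\alpha^3)$ was known for $\alpha\le n^{1/2-\Omega(1)}$ [Dark--Konrad, CCC 2020; Assadi--Shah, ITCS 2022]. We show that it persists up to $\alpha=\Theta(\sqrt n/\log n)$ and no further, and we prove matching upper and lower bounds beyond that point. We also settle multigraphs for $\alpha\ge2$: multiplicities up to $W\le\poly(n)$ multiply the first term by $\Theta(\log\log(4W))$.

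The algorithm is a linear sketch with polynomial-time recovery. Its main tool tests whether a set of $\tau$ vertices, named after the stream, is a vertex cover, using $O(\tau^2+\tau\log n)$ bits. We apply this test to random induced subgraphs of geometrically increasing size.
\end{abstract}

\tableofcontents

\section{Introduction}

In the dynamic streaming matching problem, a graph $G$ on $n$ vertices is described by a sequence of edge insertions and deletions. An algorithm reads the sequence once and must then output a matching of $G$ whose size is within a factor $\alpha$ of the maximum. We ask how many bits of memory this takes.

The study of dynamic graph streams began with Ahn, Guha and McGregor~\cite{AGM12}. The trade-off for matching was addressed in~\cite{Kon15,AKLY16,CCE16}. These works gave an upper bound of $(n^2/\alpha^3+n/\alpha)\cdot\poly\log n$ and, for algorithms that handle very long streams, a lower bound of $n^{2-o(1)}/\alpha^3$. Dark and Konrad~\cite{DK20} proved $\Omega(n^2/\alpha^3)$ for short streams and simple graphs. Assadi and Shah~\cite{AS22} then matched this bound on simple graphs, with $O(n^2/\alpha^3)$ bits whenever $\alpha\le n^{1/2-\varepsilon}$ for a constant $\varepsilon>0$. Related questions with tight answers include spanning forests~\cite{NY19}, approximate vertex cover~\cite{NS22}, and the pass complexity of matching~\cite{ABKNS25}.

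Some restriction on $\alpha$ is needed in~\cite{AS22}, because for $\alpha\ge\sqrt n$ the output alone takes more than $n^2/\alpha^3$ bits. To our knowledge, the best bounds for $\alpha\ge n^{1/2-o(1)}$ have remained polylogarithmic factors apart. \emph{Where does the bound $n^2/\alpha^3$ stop being the truth, and what replaces it?} We answer both questions.

\begin{mdframed}
\begin{result}[Formalized in Theorems~\ref{thm:upper} and~\ref{thm:lower}]
For edge multiplicities at most $W\le\poly(n)$ and failure probability $1/\poly(n)\le\delta\le1/10$, the space complexity of $\alpha$-approximate matching in dynamic streams is
\[
\Theta\Big(\frac{n^2}{\alpha^3}\cdot\log\log(4W)+\Big(\frac n\alpha+\log\frac1\delta\Big)\log^2n\Big)\quad\text{bits.}
\]
This holds for all $2\le\alpha\le n$, and for all $1\le\alpha\le n$ on simple graphs $(W=1)$.
\end{result}
\end{mdframed}

Thus on simple graphs $O(n^2/\alpha^3)$ bits suffice if and only if $\alpha=O(\sqrt n/\log n)$. At $\alpha=\sqrt n$, for example, the answer is $\Theta(\sqrt n\log^2n)$. Simplicity is also necessary for the theorem of~\cite{AS22}: polynomial multiplicities cost a factor of $\log\log n$. We do not treat failure probabilities below $1/\poly(n)$, or ratios below $2$ on multigraphs.

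\paragraph{Testing covers.} Suppose $G$ has a perfect matching and we want $k\approx n/\alpha$ edges. A random vertex set of density $1/\sqrt n$ spans about one edge of the perfect matching. It also contains about $\tau=k/\sqrt n$ vertices that the algorithm has already used. These are known only after the stream, and their edges may hide the useful one. Following~\cite{AS22}, we want a sketch from which such vertices can be erased cheaply. We give one of size $O(\tau^2+\tau\log n)$ that answers only one kind of query: is this set of $\tau$ vertices a vertex cover? That is enough to identify a lone remaining edge, or the center of a remaining star. Summed over $k$ samples, the term $\tau^2$ becomes $n^2/\alpha^3$.

The sketch compresses the adjacency matrix from both sides, as in codes for row and column erasures~\cite{Rot91}, and uses polynomial fingerprints to do so. For multigraphs it works modulo a random prime, as in~\cite{KNW10}.

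\paragraph{Sparsifying one scale at a time.} The algorithm of~\cite{AS22} either finds a large matching or leaves a sparse residual graph, which a second sketch then handles. We keep this match-or-sparsify plan. Our first step is a greedy matching on edges drawn from random induced subgraphs, a sampling method of Chitnis et al.~\cite{CCE16}. We can afford only $O(k)$ such samples, and these sparsify the graph very little. We therefore continue in stages. Each stage doubles the sampling density and restores a sparsity invariant at the new scale. The costs form a geometric series, so no polynomial slack in $\alpha$ is needed.

\paragraph{The logarithms are necessary.} The lower bound $\Omega((n/\alpha)\log^2n)$ adapts the geometric-scales argument for samplers~\cite{JST11,KNP17} to nested random graphs, each of which has a large matching. The factor $\log\log W$ comes from combining the construction of~\cite{DK20} with ideas from the multi-party lower bounds for testing sums, due to Viola~\cite{Vio15} and Du, Mitzenmacher, Woodruff and Yang~\cite{DMWY}. An added difficulty is that the algorithm reports only a $1/\alpha$ fraction of the planted edges, while $W$ may be far smaller than $\alpha$. Lemma~\ref{lem:leak} deals with this.

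\section{Preliminaries}

\paragraph{Notation.} Fix a constant $\gamma\ge1$. Throughout, $n$ is sufficiently large, $1\le W\le n^\gamma$, and $n^{-\gamma}\le\delta\le1/10$. Hidden constants depend only on $\gamma$, and $\log$ is to base $2$. We set
\[
\omega:=\log\log(4W)\ge1,\qquad \lambda:=\lceil\ln(4/\delta)\rceil,\qquad \eta:=n^{-\gamma-3}.
\]
For a graph $H$ and a vertex set $S$, $H[S]$ is the induced subgraph and $H-S$ is the graph with $S$ deleted. We write $e(H)$ for the number of edges and $\mu(H)$ for the maximum matching size. Let
\[
\nu_d(H):=\max\{e(F): F\subseteq H \text{ has maximum degree at most } d\}.
\]
Then $\mu(H)=\nu_1(H)\le\nu_d(H)$ for $d\ge1$, and deleting vertices never increases $\nu_d$.

\subsection{Dynamic Streams and Linear Sketches}

\begin{definition}
A \emph{$W$-bounded stream} on $V=[n]$ is a sequence of updates, each inserting or deleting one copy of a pair of vertices, such that all multiplicities stay in $\{0,\dots,W\}$. Its graph $G$ consists of the pairs with positive final multiplicity. An \emph{$\alpha$-approximation algorithm with failure probability $\delta$} makes one pass and, on every such stream, outputs with probability at least $1-\delta$ a matching of $G$ with at least $\mu(G)/\alpha$ edges.
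\end{definition}

A \emph{linear sketch} stores random linear functions of the multiplicity vector, each over the integers or a finite field, and comes with a recovery algorithm. Its \emph{size} counts the stored values and all stored random bits. By linearity, it can be maintained in a stream within its size. To sketch $G[S]$ we ignore the updates that have an endpoint outside $S$. Different copies of a sketch always use independent randomness.

\subsection{Standard Sketching Toolkit}

\begin{proposition}[\cite{JST11}]\label{prop:l0}
There is a linear sketch $\LS$ of size $O(\log^2n)$ that either reports a pair as an edge or reports nothing. If the graph is nonempty, it reports an edge with probability at least $1/2$. It reports a non-edge with probability at most $\eta$.
\end{proposition}

For a power of two $d\le\poly(n)$, a \emph{$d$-sample} is the set $S=h^{-1}(1)$ for a $4$-wise independent hash function $h:V\to[16d]$. It takes $O(\log n)$ bits to store, and it contains each vertex with probability $p=1/(16d)$.

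\subsection{Probabilistic Tools}

\begin{proposition}\label{prop:isolate}
Let $S$ be a $d$-sample, and let $F$ be a graph with maximum degree at most $d$ and at most $d^2$ edges. For every edge $e$ of $F$, conditioned on $e\subseteq S$, the graph $F[S]$ has another edge with probability at most $1/7$.
\end{proposition}
\begin{proof}
By $4$-wise independence and a union bound, the probability is at most $2dp+d^2p^2=1/8+1/256$.
\end{proof}

\begin{proposition}\label{prop:progress}
Consider a process with at least $8a/\beta$ steps. Suppose that, until some goal is reached, each step succeeds with probability at least $\beta$ conditioned on the past. Then, except with probability $e^{-a}$, the goal is reached or at least $a$ steps succeed.
\end{proposition}
\begin{proof}
Count every step after the goal is reached as a success. The number of successes then dominates a binomial variable of mean at least $8a$. By the Chernoff bound, this is below half its mean with probability at most $e^{-a}$.
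\end{proof}

The lower bounds use standard facts about entropy $\mathsf H$, mutual information $I$ and KL divergence~\cite{CT06}. These are the chain rule, Pinsker's inequality, and the following consequence of data processing, valid for any event $\mathcal E$:
\begin{equation}\label{eq:kl}
\mathrm{KL}(P\,\|\,Q)\ge P(\mathcal E)\log\frac1{Q(\mathcal E)}-1.
\end{equation}

\section{New Sketching Toolkit}

We build two sketches. The first tests vertex covers, and the second uses it to find edges and star centers.

\subsection{Cover Tester}

For a prime $q$, let $G_q\subseteq G$ consist of the pairs whose multiplicity is not divisible by $q$.

\begin{problem}[Cover testing]\label{prob:cover}
An integer $\tau\ge1$ and a prime $q$ are known in advance. Given a set $X$ of at most $\tau$ vertices after the stream, decide whether $X$ is a vertex cover of $G_q$.
\end{problem}

\begin{lemma}\label{lem:cover}
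There is a linear sketch $\CT$ for Problem~\ref{prob:cover} of size $O(\tau^2\log q)$. It always accepts a vertex cover. It accepts any other fixed set $X$ with probability at most $2nq^{-\tau}$.
\end{lemma}

\begin{Algorithm} $\CT$.

\textbf{Sketching matrix:} Identify the field $\F_{q^{2\tau}}$ with the vector space $\F_q^{2\tau}$, and draw $\xi,\zeta$ from it uniformly and independently. Let $L,R\in\F_q^{2\tau\times n}$ have columns $L_u=\xi^u$ and $R_u=\zeta^u$ for $u\in[n]$. Store $\xi$, $\zeta$ and $B=LAR^\top$, where $A$ is the symmetric matrix of multiplicities modulo $q$.

\textbf{Recovery:} Compute matrices $P$ and $Q$ whose kernels are $\mathrm{span}\{L_u:u\in X\}$ and $\mathrm{span}\{R_u:u\in X\}$, respectively. Accept if and only if $PBQ^\top=0$.
\end{Algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
The matrix $B$ takes $O(\tau^2\log q)$ bits. The elements $\xi,\zeta$ and an irreducible polynomial defining the field take $O(\tau\log q)$ bits. The polynomial can be found in time $\poly(q,\tau)$~\cite{Sho90}.

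Let $A'$ be $A$ with the rows and columns in $X$ set to zero. The columns of $PL$ and $QR$ indexed by $X$ vanish, so
\[
PBQ^\top=(PL)\,A'\,(QR)^\top.
\]
If $X$ is a vertex cover of $G_q$, then $A'=0$ and the test accepts.

Next, fix $y\in\F_q^n$ with a nonzero coordinate outside $X$. We have $PLy=0$ only if $\sum_u(y_u-z_u)\xi^u=0$ for some $z$ supported on $X$. For each of the at most $q^\tau$ choices of $z$, this is a nonzero polynomial in $\xi$ of degree at most $n$. Hence
\[
\Pr(PLy=0)\le q^\tau\cdot n/q^{2\tau}=nq^{-\tau},
\]
and the same bound holds for $QRy$.

Now suppose $A'\ne0$. Applying the bound to a nonzero column of $A'$ shows that $PLA'\ne0$ except with probability $nq^{-\tau}$. Fix such a $\xi$ and a nonzero row $y^\top$ of $PLA'$. This row vanishes on $X$ and does not depend on $\zeta$. So $QRy\neq0$ except with probability $nq^{-\tau}$. Since $(QRy)^\top$ is a row of $PBQ^\top$, the test then rejects.
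\end{proof}

\subsection{Star Finder}

\begin{problem}[Star finding]\label{prob:star}
An integer $\tau\ge1$ is known in advance. Given a set $X$ with $|X|<\tau$ after the stream, find the vertices that are incident to all edges of $G-X$.
\end{problem}

\begin{lemma}\label{lem:star}
There is a linear sketch $\SF$ for Problem~\ref{prob:star} of size $O(\tau^2\omega+\tau\log n)$. It returns a set $Z\subseteq V\setminus X$ with $|Z|\le2$. When $|Z|=2$ we say that it \emph{reports $Z$ as an edge}. For every fixed $X$:
\begin{enumerate}
\item[(i)] it reports a non-edge with probability at most $\eta$;
\item[(ii)] if $G-X$ has an edge, then with probability at least $1/2$ the set $Z$ contains every vertex that is incident to all edges of $G-X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=n^{(\gamma+6)/\tau}$ and $\ell=4\lfloor\log W\rfloor+1$. Choose $q$ uniformly among the $\ell$ smallest primes that are at least $z$, and store one $\CT$. For $j\ge2$ the $j$-th prime is at most $j^2$, so $q\le(\lceil z\rceil+\ell)^2$. Thus $\log q=O(\omega+(\log n)/\tau)$, which gives the size bound.

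In recovery, return $\emptyset$ if $X$ is accepted. Otherwise let $Z$ be the set of $u\notin X$ for which $X\cup\{u\}$ is accepted. Return $Z$ if $|Z|\le2$, and $\emptyset$ if not.

These $n+1$ or fewer tests are all correct except with probability $2n(n+1)q^{-\tau}\le\eta$. Suppose they are. If $G_q-X$ has no edges, we return $\emptyset$. Otherwise $Z$ is exactly the set of vertices incident to all edges of $G_q-X$. This set has size at most two, and it has size two only if it is the unique edge of $G_q-X$. This proves (i).

For (ii), fix an edge of $G-X$. Its multiplicity has at most $\lfloor\log W\rfloor$ prime divisors, so it lies in $G_q$ with probability at least $3/4$. In that case $G_q-X$ is a nonempty subgraph of $G-X$, and any vertex incident to all edges of $G-X$ lies in $Z$. Finally, $3/4-\eta\ge1/2$.
\end{proof}

\section{Main Result and Setup}

\begin{theorem}\label{thm:upper}
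Let $2\le\alpha\le n$, or let $1\le\alpha\le n$ and $W=1$. There is a linear sketch for $W$-bounded streams that outputs an $\alpha$-approximate matching with failure probability $\delta$ and has size
\[
O\Big(\frac{n^2}{\alpha^3}\cdot\omega+\Big(\frac n\alpha+\log\frac1\delta\Big)\log^2n\Big).
\]
Updates and recovery take polynomial time.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $1\le\alpha\le n$, every $\alpha$-approximation algorithm for $W$-bounded streams with failure probability $\delta$ uses
\[
\Omega\Big(\frac{n^2}{\alpha^3}\cdot\omega+\Big(\frac n\alpha+\log\frac1\delta\Big)\log^2n\Big)
\]
bits of space. This holds even if its random bits are free and the stream has length $O(n^2W)$.
\end{theorem}

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Theorem~\ref{thm:upper} rests on two lemmas, proved in Sections~\ref{sec:ms} and~\ref{sec:sc}, respectively. Both build a set $M$ of disjoint pairs, and we write $V(M)$ for its vertices. Let $C:=2^{19}$.

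\begin{lemma}[Match-or-sparsify]\label{lem:ms}
Let $k\le d\le2n$ and $y\le d^2$ be positive integers, with $d$ a power of two. There is a linear sketch of size $O((d^2/y)(k+\lambda)\log^2n)$ that outputs a set $M$ of at most $k$ disjoint pairs. With probability at least $1-\delta/4$, one of the following holds:
\begin{itemize}
\item \textbf{Match-case:} $|M|=k$;
\item \textbf{Sparsify-case:} $\nu_d(G-V(M))<y$.
\end{itemize}
\end{lemma}

\begin{lemma}[Sparsify-case]\label{lem:sc}
Let $k\ge1$ be an integer, let $\max\{16Ck,\log^4n\}\le\opt\le n$, and let $d_0$ be the power of two in $[k,2k)$. There is a linear sketch of size $O(k^3\omega/\opt+k\log^2n)$ with the following guarantee. After the stream it receives a set $M$ of fewer than $k$ disjoint pairs, independent of its own randomness. If $\mu(G)\ge\opt$ and $\nu_{d_0}(G-V(M))\le d_0^2/32$, then with probability at least $1-\delta/4$ it extends $M$ to $k$ disjoint pairs.
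\end{lemma}

\begin{remark}\label{rem:sound}
Whether or not their hypotheses hold, both sketches add a pair to $M$ only if an $\LS$ or a $\SF$ reports it as an edge. The whole algorithm uses fewer than $n^2$ copies of these. Each is queried at most once, with an argument independent of its own randomness. So, except with probability $n^2\eta\le\delta/4$, every set $M$ we compute is a matching of $G$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We run several sketches in parallel and return the largest output. By Remark~\ref{rem:sound}, it suffices that for each $G$ one of them is large enough, except with probability $\delta/2$. Put $\mu=\mu(G)$, $\Lambda=\lceil\log^4n\rceil$ and $\mu_*=\max\{\alpha,\Lambda\}$. When $\alpha<\Lambda$, any sketch of size $\poly\log n$ fits in $O(n^2/\alpha^3)$ bits.

\paragraph{Small matchings: $\mu<\mu_*$ and $\alpha\ge2$.} If $\alpha\ge\Lambda$, one edge is enough. Lemma~\ref{lem:ms} with $k=d=y=1$ finds one, if any exists, with $O(\lambda\log^2n)$ bits. If $\alpha<\Lambda$, use Lemma~\ref{lem:ms} with $k=\Lambda$, $y=1$, and $d$ the power of two in $[k,2k)$. The size is $\poly\log n$. As $\mu<k$, the output is a maximal matching and hence a $2$-approximation.

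\paragraph{Small ratios: $\alpha<32C$.} If $W=1$, store every multiplicity modulo $2$. This determines $G$ and handles all $\alpha\geq 1$ in this range. Otherwise $\alpha\ge2$, and it remains to treat $\mu\ge\Lambda$. For each pair, draw an independent prime among the first $4\lfloor\log W\rfloor+1$ primes, and store the prime and the multiplicity modulo it. This takes $O(n^2\omega)$ bits. A nonzero residue certifies an edge, and each edge has a nonzero residue independently with probability at least $3/4$. By Hoeffding's inequality, half of a maximum matching is certified except with probability $e^{-\Lambda/8}\le\delta/2$. Output a maximum matching of the certified edges.

\paragraph{The main case: $\alpha\ge32C$ and $\mu\ge\mu_*$.} Run Lemma~\ref{lem:ms} with $d=d_0$ and $y=\lceil d_0^2/32\rceil$, and pass its output to Lemma~\ref{lem:sc} if $|M|<k$. Call the combined sketch $\mathcal A(k,\opt)$. It has size
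\[
O\big(k^3\omega/\opt+(k+\lambda)\log^2n\big),
\]
and when $\mu\ge\opt$ it finds $k$ pairs with probability at least $1-\delta/2$.

Let $k_0=\max\{\lambda,\lceil\mu_*/\alpha\rceil\}$ and $k_i=2^ik_0$. We run $\mathcal A(k_0,\mu_*)$, and also $\mathcal A(k_i,\alpha k_{i-1})$ for every $i\ge1$ with $\alpha k_{i-1}<n$. These parameters are admissible, because $\lambda=O(\log n)$, $\lceil\mu_*/\alpha\rceil\le2\mu_*/\alpha$, $\alpha\ge32C$ and $\alpha k_0\ge\mu_*\ge\Lambda$. If $\mu\le\alpha k_0$, the first copy gives an $\alpha$-approximation. If $\alpha k_{i-1}<\mu\le\alpha k_i$, copy $i$ does.

The first copy has size $\poly\log n$ if $\alpha<\Lambda$. Otherwise $k_0=\lambda$ and its size is $O(\lambda\log^2n)$. Copy $i\ge1$ has size $O(k_i^2\omega/\alpha+k_i\log^2n)$, and $k_i<2n/\alpha$. These sizes sum geometrically to $O(n^2\omega/\alpha^3+(n/\alpha)\log^2n)$.

All primes used are at most $\poly(n)$, so every step takes polynomial time.
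\end{proof}

\section{Main Algorithm: Handling the Sparsify-Case}\label{sec:sc}

This section proves Lemma~\ref{lem:sc}. The algorithm maintains a set $T$ of erased vertices and the \emph{residual graph} $H=G-T$. The stage with parameter $d$ turns the bound $\nu_{2d}(H)\le(2d)^2/32$ into $\nu_d(H)\le d^2/32$. It first erases most vertices of degree at least $d$, without matching them. It then matches edges among the other vertices.

\subsection{The Sketching Matrix}

\begin{Algorithm}\label{alg:sketch} The sketching matrix of Lemma~\ref{lem:sc}.

Let $d_{\min}$ be the largest power of two that is at most $\sqrt{\opt}$. There is one \textbf{stage} for each power of two $d$ with $d_{\min}\le d<d_0$.

Stage $d$ has $Cd$ \textbf{star cells} and $Ck$ \textbf{edge cells}. Each cell consists of an independent $d$-sample $S$ and a $\SF$ for $G[S]$ with parameter $\tau_d:=32Cd_0/d$.
\end{Algorithm}

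\begin{claim}\label{clm:size}
Algorithm~\ref{alg:sketch} has size $O(k^3\omega/\opt+k\log^2n)$.
\end{claim}
\begin{proof}
Stage $d$ has $O(k)$ cells, and $\tau_d=O(k/d)$. By Lemma~\ref{lem:star} it takes $O(k^3\omega/d^2+(k^2/d)\log n)$ bits. Summing over the powers of two $d\ge\sqrt{\opt}/2$ gives
\[
O\Big(\frac{k^3\omega}{\opt}+k\cdot\frac{k}{\sqrt{\opt}}\cdot\log n\Big).
\]
To finish, use $(k/\sqrt{\opt})\log n\le k^2/\opt+\log^2n$.
\end{proof}

\subsection{The Recovery Algorithm}

\begin{Algorithm}\label{alg:rec} The recovery algorithm of Lemma~\ref{lem:sc}.

Start with $T=V(M)$. To \emph{query} a cell of stage $d$, run its $\SF$ on $X=S\cap T$ if $|S\cap T|<\tau_d$, and call the answer $Z$. If $|S\cap T|\ge\tau_d$, set $Z=\emptyset$. Process the stages in decreasing order of $d$:
\begin{enumerate}
\item \textbf{Star phase.} Query the star cells in turn, each time adding $Z$ to $T$.
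\item \textbf{Edge phase.} Query the edge cells in turn. Whenever $|Z|=2$, add the pair $Z$ to $M$ and its vertices to $T$.
\end{enumerate}
Stop as soon as $|M|=k$, and return $M$.
\end{Algorithm}

Since $V(M)\subseteq T$ and each $Z$ avoids $T$, the pairs of $M$ stay disjoint. At all times,
\begin{equation}\label{eq:T}
|T|\le2k+2C\sum_{d<d_0}d\le4Cd_0\le\opt/2 .
\end{equation}
When a cell is queried, its randomness is independent of the current $T$, and $G[S]-X=H[S]$. All probabilities below are conditioned on the earlier cells.

In stage $d$ we have $p|T|\le\tau_d/128$, where $p=1/(16d)$. Condition on one or two given vertices outside $T$ lying in $S$. Markov's inequality and limited independence then give
\begin{equation}\label{eq:overflow}
\Pr(|S\cap T|\ge\tau_d)\le1/128 .
\end{equation}

\begin{lemma}\label{lem:stage}
Suppose $\nu_{2d}(H)\le d^2/8$ at the start of stage $d$. Except with probability $e^{-d}+e^{-k}$, the stage ends with $|M|=k$ or with $\nu_d(H)\le d^2/32$.
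\end{lemma}

The hypothesis stays true during the stage, as $H$ only loses vertices. Call a vertex of $H$ \emph{heavy} if its current degree is at least $d$, and \emph{light} otherwise. The set of heavy vertices can only shrink.

\begin{claim}\label{clm:structure}
Throughout the stage there are at most $d/4$ heavy vertices, and at most $d^2/8$ edges join two light vertices.
\end{claim}
\begin{proof}
The edges between light vertices form a subgraph of maximum degree below $d$, which gives the second bound. For the first, take any $r\le d$ heavy vertices and choose $d$ edges at each. The union has maximum degree at most $d+r\le2d$ and has at least $rd/2$ edges. Hence $r\le d/4$.
\end{proof}

\begin{claim}[Star phase]\label{clm:starphase}
Except with probability $e^{-d}$, at most $d/64$ heavy vertices remain after the star phase.
\end{claim}
\begin{proof}
Suppose there are more than $d/64$ heavy vertices when a star cell is queried. For a heavy vertex $v$, let $\mathcal E_v$ be the event that all of the following hold:
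\begin{itemize}
\item $S$ contains $v$ and a neighbor of $v$ in $H$;
\item $S$ contains no other heavy vertex, and no edge of $H$ between light vertices;
\item $|S\cap T|<\tau_d$.
\end{itemize}
Condition on $v\in S$ and fix $d$ neighbors of $v$. By inclusion--exclusion, one of them is in $S$ with probability at least $dp-(dp)^2/2=31/512$. By Claim~\ref{clm:structure} and~\eqref{eq:overflow}, one of the remaining conditions fails with probability at most
\[
\frac d4\,p+\frac{d^2}8\,p^2+\frac1{128}\le\frac{13}{512}.
\]
Thus $\Pr(\mathcal E_v)\ge p/32$. The events $\mathcal E_v$ are disjoint, so one of them occurs with probability at least $(d/64)(p/32)=2^{-15}$.

Under $\mathcal E_v$, the graph $H[S]$ has an edge and all its edges are incident to $v$. By Lemma~\ref{lem:star}(ii), $v$ is then erased with probability at least $1/2$. So the cell erases a heavy vertex with probability at least $\beta=2^{-16}$. There are $Cd=8d/\beta$ star cells, and $d$ successes are impossible by Claim~\ref{clm:structure}. Proposition~\ref{prop:progress} with $a=d$ finishes the proof.
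\end{proof}

Let $Y$ be the set of heavy vertices at the end of the star phase, and assume $|Y|\le d/64$. We keep $Y$ fixed from now on.

\begin{claim}[Edge phase]\label{clm:edgephase}
Except with probability $e^{-k}$, the edge phase ends with $|M|=k$ or with $e(H-Y)\le d^2/64$.
\end{claim}
\begin{proof}
Suppose $F=H-Y$ has more than $d^2/64$ edges when an edge cell is queried. The graph $F$ has maximum degree below $d$ and at most $d^2/8$ edges. Fix an edge $e$ of $F$ and condition on $e\subseteq S$. By Proposition~\ref{prop:isolate} and~\eqref{eq:overflow}, the probability that $F[S]$ has another edge, that $S$ meets $Y$, or that $|S\cap T|\ge\tau_d$ is at most
\[
1/7+p|Y|+1/128<1/2.
\]
If none of these happens, $e$ is the only edge of $H[S]$. These outcomes are disjoint for different $e$, so one of them occurs with probability at least $(d^2/64)(p^2/2)=2^{-15}$.

In that case Lemma~\ref{lem:star}(ii) gives $Z=e$ with probability at least $1/2$. So $M$ grows with probability at least $\beta=2^{-16}$. Apply Proposition~\ref{prop:progress} with $a=k$.
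\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stage}]
A subgraph of maximum degree $d$ has at most $d|Y|$ edges meeting $Y$. By the last two claims, unless $|M|=k$ we have $\nu_d(H)\le d|Y|+e(H-Y)\le d^2/32$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sc}]
The size is bounded in Claim~\ref{clm:size}. The assumption on $M$ is the hypothesis of Lemma~\ref{lem:stage} for $d=d_0/2$, and the conclusion of each stage is the hypothesis of the next. Every stage has $k>d\ge(\log^2n)/2$, and there are at most $\log n$ stages. So all of them succeed except with probability $2\log n\cdot e^{-(\log^2n)/2}\le\delta/4$.

Suppose they all succeed and yet $|M|<k$ at the end. Put $d=\min\{d_0,d_{\min}\}$, which also covers the case of no stages. Then
\[
\mu(H)\le\nu_d(H)\le d^2/32\le\opt/32.
\]
But~\eqref{eq:T} gives $\mu(H)\ge\mu(G)-|T|\ge\opt/2$, a contradiction.
\end{proof}

\section{Match-Or-Sparsify Lemma}\label{sec:ms}

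We now prove Lemma~\ref{lem:ms}. The samples here are small enough to miss $V(M)$ most of the time, so nothing has to be erased.

\begin{Algorithm} The algorithm of Lemma~\ref{lem:ms}.

\textbf{Sketching matrix:} Draw $2^{13}\lceil d^2/y\rceil(k+\lambda)$ independent $d$-samples $S$. Store an $\LS$ for each $G[S]$.

\textbf{Recovery:} Start with $M=\emptyset$ and query the samplers in turn. Add a reported pair to $M$ if it avoids $V(M)$. Stop when $|M|=k$.
\end{Algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:ms}]
The size follows from Proposition~\ref{prop:l0}. Consider a step at which neither case holds yet. Then $|V(M)|\le2d$, and $G-V(M)$ has a subgraph $F$ with exactly $y$ edges and maximum degree at most $d$.

Fix an edge $e$ of $F$ and condition on $e\subseteq S$. The graph $F[S]$ has another edge with probability at most $1/7$, and $S$ meets $V(M)$ with probability at most $2dp=1/8$. Summing over $e$ the disjoint events in which neither happens, we find that $S$ spans an edge and avoids $V(M)$ with probability at least $yp^2/2$. In that event the sampler reports an edge of $G[S]$ with probability at least $1/2$, and this edge is added to $M$.

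So each such step succeeds with probability at least $\beta=y/(2^{10}d^2)$. Both cases persist once they hold. Proposition~\ref{prop:progress} with $a=k+\lambda$ bounds the failure probability by $e^{-\lambda}\le\delta/4$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Let $s$ be the space of an algorithm as in Theorem~\ref{thm:lower}. We bound $s$ below by each of the three terms in turn.

One term is a direct consequence of a theorem of Kapralov et al.~\cite{KNP17}. Suppose Alice holds $A\subseteq[m]$, Bob holds $A'\subsetneq A$, and Bob must name an element of $A\setminus A'$ after one message from Alice. They prove that public-coin protocols with failure probability $\delta\le1/10$ need $\Omega(\min\{m,t\log^2(m/t)\})$ bits, where $t=\log(1/\delta)$. Take $m=n-1$ and identify $[m]$ with the edges of a star. Alice inserts $A$ and Bob deletes $A'$. An approximate matching must contain a surviving edge, so $s=\Omega(\log(1/\delta)\log^2n)$.

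The other two bounds use random bipartite graphs with $N=\lfloor n/2\rfloor$ vertices per side. A \emph{pair} now means an element of $[N]\times[N]$. Each stream is divided into blocks, and the updates of a block come in lexicographic order. Give the algorithm a separate random tape for each block, in addition to any free random string. By averaging, we fix all this randomness so that the algorithm errs with probability at most $1/10$ on the distribution at hand. The state after a block is then a function of the state before it and the updates in it.

\subsection{The Cost of Each Output Edge}

\begin{lemma}\label{lem:log2}
$s=\Omega((n/\alpha)\log^2n)$, even for $W=1$.
\end{lemma}

\begin{proof}
Let $J=\lfloor(\log N)/2\rfloor-3$ and $\theta_j=2^{j+3}/N$ for $0\le j\le J$, so that $\theta_J\le N^{-1/2}$. Give each pair an independent uniform label in $[0,1]$. Let $G_j$ consist of the pairs with label at most $\theta_j$. Put $E_j=G_j\setminus G_{j-1}$ and $E_{>j}=(E_{j+1},\dots,E_J)$.

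The stream inserts $G_J$ and then deletes $G_J\setminus G_j$, for a uniformly random $j\in[J]$. Let $\Pi$ be the state after the insertions. Put $k=\lceil N/(2\alpha)\rceil$. Let $O_j$ be the first $k$ pairs of the output for index $j$, or $\emptyset$ if there are fewer. Note that $O_j$ is a function of $(\Pi,E_{>j})$.

If $\mu(G_j)<N/2$, then the vertices missed by a maximum matching give two sets of size at least $N/2$, one on each side, with no edge between them. This has probability at most $4^Ne^{-\theta_jN^2/4}\le(4/e^2)^N=o(1)$. So, on average over $j$, the set $O_j$ consists of $k$ edges of $G_j$ with probability at least $9/10-o(1)$.

Let $\mathcal E_j$ be the event $|O_j\cap E_j|\ge k/2$. The graphs $G_J$ and $G_j$ determine $O_j$. Conditioned on them, each edge of $G_j$ lies in $E_j$ independently with probability $1/2$. Hence the average of $\Pr(\mathcal E_j)$ over $j$ is at least $9/20-o(1)\ge2/5$.

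Now redraw $E_j$ from its distribution given $E_{>j}$, independently of $\Pi$. Each pair then lies in $E_j$ independently, with probability at most $(\theta_j/2)/(1-\theta_J)\le N^{-1/2}$. So $\mathcal E_j$ has probability at most $2^kN^{-k/4}\le N^{-k/8}$ in this experiment. The divergence between the real experiment and this one is $I(\Pi;E_j\mid E_{>j})$. The chain rule and~\eqref{eq:kl} give
\[
s\ge\sum_{j=1}^JI(\Pi;E_j\mid E_{>j})\ge\sum_{j=1}^J\Big(\Pr(\mathcal E_j)\,\frac k8\log N-1\Big)\ge J\Big(\frac{k\log N}{20}-1\Big).\qedhere
\]
\end{proof}

\subsection{The Cost of Multiplicities}

\begin{lemma}\label{lem:mult}
$s=\Omega(n^2\omega/\alpha^3)$.
\end{lemma}

For $\alpha>\sqrt n$ this follows from Lemma~\ref{lem:log2}, so assume $\alpha\le\sqrt n$. For bounded $W$ it is the theorem of~\cite{DK20}. We use their construction and treat both cases together.

\paragraph{The framework.} Let $c=\lfloor N/(20\alpha)\rfloor=\Theta(n/\alpha)$ and $m=N-c$. Each pair $e$ has a random variable $X_e$. These are independent and uniform on a common finite set. The stream begins with $t$ blocks of insertions determined by the $X_e$. Let $\Pi$ be the list of states after these blocks, so $\mathsf H(\Pi)\le ts$.

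Independently, choose uniformly random sequences of distinct left vertices $u_1,\dots,u_m$ and distinct right vertices $v_1,\dots,v_m$. We call this choice the \emph{window} $\Win$. Its pairs are the $(u_i,v_j)$, and its \emph{diagonal} pairs are $e_i=(u_i,v_i)$. Write $X_{-i}$ for the variables of all window pairs other than $e_i$.

The last block deletes all copies of the off-diagonal window pairs. It may also delete copies of diagonal pairs. In both cases below, given $\Win$, each $e_i$ \emph{survives} as an edge independently with probability at least $1/5$.

\begin{claim}\label{clm:window}
For each $i$, $I(X_{e_i};\Pi\mid\Win,X_{-i})\le ts/c^2$.
\end{claim}
\begin{proof}
By symmetry take $i=1$. Generate $\Win$ by ordering each side at random, choosing $(a,b)\in[c]^2$ uniformly, and taking $m$ consecutive vertices from positions $a$ and $b$, respectively. Fix the two orders, and order the pairs lexicographically according to them. Every window pair other than $e_1$ comes after $e_1$.

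Since the $X_e$ are independent, conditioning on the variables of all later pairs can only increase the information between $X_{e_1}$ and $\Pi$. By the chain rule, these larger quantities sum to at most $\mathsf H(\Pi)$ over the $c^2$ choices of $(a,b)$.
\end{proof}

Let $O$ be the first $c$ diagonal pairs in the output, or all of them if there are fewer. Define the \emph{score} $\sigma_i$ to be $0$ if $e_i\notin O$. If $e_i\in O$, let $\sigma_i=1$ when $e_i$ survives and $\sigma_i=-2$ when it does not.

\begin{claim}\label{clm:score}
$\sum_i\E[\sigma_i]\ge2c/5$.
\end{claim}
\begin{proof}
Since $m\ge0.95N$, at least $N/6$ diagonal pairs survive with probability $1-o(1)$. A correct output then has at least $N/(6\alpha)\ge3c$ edges. At most $2c$ of them touch a vertex outside the window, and the rest are diagonal. So the total score is $c$ with probability at least $4/5$. It is always at least $-2c$.
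\end{proof}

\paragraph{Bounded $W$.} Let $t=1$, let $X_e$ be a fair bit, and insert $e$ when $X_e=1$. No diagonal pair is deleted. Then $O$ is a function of $\View_i=(\Pi,\Win,X_{-i})$.

Let $\pi_i=\Pr(X_{e_i}=1\mid\View_i)$. Then $\E[\sigma_i\mid\View_i]\le\max\{0,3\pi_i-2\}$, which is at most $1$ and vanishes unless $\pi_i>2/3$. When $\pi_i>2/3$, the conditional law of $X_{e_i}$ has divergence more than $1/13$ from a fair bit. Therefore
\[
\E[\sigma_i]\le13\,I(X_{e_i};\View_i)\le13s/c^2.
\]
With Claim~\ref{clm:score} this gives $s=\Omega(c^3/N)=\Omega(n^2/\alpha^3)$.

\paragraph{Large $W$.} From now on $W$ exceeds a sufficiently large absolute constant. Let $K$ be the largest even integer that is at most $\sqrt{\log W}$, and set
\[
D=K!,\qquad t=\lfloor W/K\rfloor,\qquad \bar x=t(K+1)/2.
\]
As $W$ grows, $K$ and $D$ are $t^{o(1)}$, and $\log K=\Theta(\omega)$.

Let $X_e=(X_e^1,\dots,X_e^t)$ be uniform on $[K]^t$. Block $j$ inserts $X_e^j$ copies of each pair $e$. The total $x_e=\sum_jX^j_e$ is at most $W$, and its distribution is symmetric about $\bar x$.

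Draw independent fair bits $b_1,\dots,b_m$. If $b_i=1$ and $x_{e_i}\ge\bar x+D$, the last block deletes $y_i=x_{e_i}-D$ copies of $e_i$, and $e_i$ survives. Otherwise it deletes all $y_i=x_{e_i}$ copies.

Since $K$ is even, $x_e$ is a sum of $t$ fair bits and an independent variable. So it takes no value with probability above $1/\sqrt t$. Thus $e_i$ survives with probability at least $\frac12(\frac12-D/\sqrt t)\ge1/5$, as required.

The next lemma measures how much $y_i$ can reveal about survival. For a distribution $\rho$ on $[K]^t$, let $P_\rho$ be the law of the sum of the coordinates, and define
\[
\leak(\rho):=\sum_{y\ge\bar x}\max\{0,\;P_\rho(y+D)-2P_\rho(y)\}.
\]
This quantity is convex in $\rho$ and at most $1$.

\begin{lemma}\label{lem:leak}
If $\rho$ is a product distribution with divergence $\kappa$ from the uniform distribution on $[K]^t$, then $\leak(\rho)\le6\kappa/(t\log K)$.
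\end{lemma}

\begin{proof}
The statement is trivial when $\kappa\ge(t\log K)/6$. We split the remaining range in two, and use that $\kappa$ is the sum of the divergences of the coordinates.

\emph{Case 1: $\kappa\le(4tK)^{-2}$.} By Pinsker's inequality, each coordinate takes each value with probability $(1\pm\frac1{4t})/K$. Hence $\frac34P_0\le P_\rho\le e^{1/4}P_0$, where $P_0$ is the law of the sum under the uniform distribution. A convolution of uniform distributions on intervals is symmetric and unimodal, so $P_0(y+D)\le P_0(y)$ for $y\ge\bar x$. As $e^{1/4}<3/2$, we get $\leak(\rho)=0$.

\emph{Case 2: $(4tK)^{-2}<\kappa<(t\log K)/6$.} A coordinate that takes some value with probability above $1/2$ has entropy at most $1+\frac12\log K$. Its divergence is therefore at least $\frac13\log K$. So at least $t/2$ coordinates have no such value, and each of them has two values of probability at least $1/(2K)$. For some $g\in[K-1]$, at least $t/(2K)$ coordinates have two such values at distance $g$.

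Sample each of these coordinates as follows. With probability $1/K$ it is \emph{active} and uniform on its two values. Otherwise it is drawn from the appropriate remaining distribution. By the Chernoff bound, the number $r$ of active coordinates is at least $t/(4K^2)$, except with probability $e^{-t/(16K^2)}$.

Condition on an active set of at least this size and on the values of all other coordinates. The sum is then a constant plus $g\cdot\mathrm{Bin}(r,1/2)$. Let $f$ be the mass function of this binomial variable. Since $g$ divides $D$, the leak of the conditional distribution is at most
\[
\sum_{x\in\mathbb Z}\max\{0,\;f(x+D/g)-2f(x)\}.
\]
For $r/2-r/(10D)\le x\le r$ we have
\[
\frac{f(x+1)}{f(x)}=\frac{r-x}{x+1}\le\frac{5D+1}{5D-1}\le1+\frac1{2D}.
\]
So $f(x+D/g)\le e^{1/2}f(x)\le2f(x)$ for all $x\ge r/2-r/(10D)$, and these terms vanish. Since $r\ge20D^2$, the other terms sum to at most
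\[
\Pr\big(\mathrm{Bin}(r,1/2)\le r/2-r/(20D)\big)\le e^{-r/(200D^2)}
\]
by Hoeffding's inequality. By convexity, and because $K,D=t^{o(1)}$,
\[
\leak(\rho)\le e^{-t/(16K^2)}+e^{-t/(800K^2D^2)}\le e^{-\sqrt t}\le\frac{6\,(4tK)^{-2}}{t\log K}\le\frac{6\kappa}{t\log K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mult} for large $W$]
Let $\View_i=(\Pi,\Win,X_{-i},(b_j)_{j\ne i})$. The set $O$ is a function of $(\View_i,y_i)$. Fix a value of $\View_i$, and let $\rho$ be the conditional law of $X_{e_i}$.

Fixing $\Pi$ imposes a separate condition on each insertion block, namely that it leads from one given state to the next. Fixing $X_{-i}$ also imposes separate conditions on the blocks. The blocks therefore remain independent, and $\rho$ is a product distribution. The bit $b_i$ remains fair and independent of $X_{e_i}$. Consequently, for every $y$,
\begin{align*}
\Pr(y_i=y,\ e_i\text{ survives}\mid\View_i)&=\tfrac12P_\rho(y+D)\cdot\mathbf 1[y\ge\bar x],\\
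\Pr(y_i=y,\ e_i\text{ does not survive}\mid\View_i)&\ge\tfrac12P_\rho(y).
\end{align*}
Whichever values of $y_i$ cause $e_i$ to be placed in $O$, it follows that $\E[\sigma_i\mid\View_i]\le\frac12\leak(\rho)$.

The expected divergence of $\rho$ from uniform is $I(X_{e_i};\View_i)=I(X_{e_i};\Pi\mid\Win,X_{-i})$. Lemma~\ref{lem:leak} and Claim~\ref{clm:window} give
\[
\E[\sigma_i]\le\frac{3}{t\log K}\cdot\frac{ts}{c^2}=\frac{3s}{c^2\log K}.
\]
Summing over $i$ and using Claim~\ref{clm:score}, we obtain $s=\Omega(c^3\log K/N)=\Omega(n^2\omega/\alpha^3)$.
\end{proof}

All the streams in this section are $W$-bounded and have length $O(n^2W)$. The three bounds together prove Theorem~\ref{thm:lower}.

\end{document}
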